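\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\title{Considerate Equilibrium in One Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  In a game played on a social network, a \emph{considerate
  equilibrium} is a state from which no clique can deviate so that one
  of its members gains and none of its members or neighbors loses.
  Hoefer, Penn, Polukarov, Skopalik and V\"ocking~\cite{Hoefer11}
  proved that every \emph{resource selection game} with strictly
  increasing delays has, for every network, a considerate equilibrium
  that is also a Nash equilibrium, and that one can be found in
  polynomial time.

  We give a short, self-contained proof of this theorem. Their local
  search is replaced by a greedy rule that places each player once,
  and their analysis of deviations by a single sum over the resources.
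  For $n$ players, resource set $R$ and edge set $E$, the algorithm
  takes $O(n|R|+|E|)$ operations.
\end{abstract}

\section{Introduction}

How stable an outcome of a game is depends on who may deviate from it.
A \emph{Nash equilibrium (NE)} only has to withstand single players. A
\emph{strong equilibrium}~\cite{Aumann59} has to withstand every group
whose members would all gain, and a \emph{super-strong equilibrium}
every group in which someone would gain and nobody would lose. The last
requirement is too much even for \emph{resource selection games (RSG)},
where each player picks one resource and suffers a delay that grows
with the number of its users. Three players on two identical resources
already form a counterexample~\cite{Feldman10}.

Existence can be restored by taking the relations among the players
into account. Feldman and Tennenholtz~\cite{Feldman10} let only the
classes of a fixed partition deviate, which leads to \emph{partition
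equilibrium}. Hoefer et al.~\cite{Hoefer11} replace the partition by
an arbitrary graph. Every clique may deviate, provided that it harms
none of its neighbors, and the stable states are called
\emph{considerate equilibria (CE)}. Their main theorem says that in an
RSG with strictly increasing delays some NE is a CE, and that such a
state can be computed efficiently. In this paper, we give a simpler
proof of this theorem.

\subsection{Our Results}

We prove the full statement, for all strictly increasing delays and all
networks, in Section~\ref{sec:exist}. The proof uses no outside result
and rests on two observations.

First, the equilibrium can be built directly. The players enter in any
order. Each one goes where he has the fewest neighbors, suitably
weighted, among the resources that keep an NE within reach, and he
never moves again. In the end, a player may well have many more
neighbors on his own resource than on another one. But a clique is
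controlled by the \emph{last} of its members to enter a resource, since
he saw all the other members on it when he made his choice.

Second, we never need to know who moves where in a deviation. We put
the costs on a scale on which no resource that loses players
contributes more to the clique than any resource that gains a player
takes away. Resources of the first kind are not in the majority, so the
clique cannot profit.

For comparison, the proof in~\cite{Hoefer11} starts from an NE and runs
a local search with two kinds of steps, whose number is bounded using a
potential function and modified delays. It then examines a deviation
through a lemma on the flow of players, a series of counting
inequalities and two cases. The tight case calls for an averaging
argument and two arguments that follow chains of moving players. Our
proof has no local search, no termination argument, no tight case and
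no chains.

\subsection{Related work}

The closest work is~\cite{Hoefer11}, which contains the only previous
proof of the theorem that we are aware of. We take from it the notions
of high and low resources, the idea of comparing a player's neighbors
on a high and on a low resource, and the count of resources that lose
and gain load. Our weights merge the two criteria of its local search
into one number, much as the large constant in its potential function
does. The one-pass construction and the summation that verifies it are,
to our knowledge, new.

RSGs have Nash equilibria~\cite{Rosenthal73} and strong
equilibria~\cite{Holzman97}. Partition equilibria were shown to exist
in~\cite{Feldman10} for two resources, for coalitions of size at most
two, and, by a round-robin assignment, for identical resources.
Anshelevich, Caskurlu and Hate~\cite{Anshelevich13} settled the general
case, and the threshold description of NE behind
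Section~\ref{sec:prelim} appears in their paper. Caskurlu, Ekici and
Kizilkaya studied laminar and other coalition
structures~\cite{Caskurlu19}, as well as identical resources with
restricted access~\cite{Caskurlu20}. This line of work also compares
the numbers of coalition members on high and low resources, but it does
not treat cliques in arbitrary networks.

Putting each vertex of a graph into the class that holds the fewest of
its earlier neighbors is the classical greedy rule for maximum $k$-cut,
which goes back to Sahni and Gonzalez~\cite{Sahni76}. Our process is a
version of that rule with weights and capacities.

\section{Preliminaries and Initial Results}
\label{sec:prelim}

An RSG has players $N=\{1,\ldots,n\}$, a finite set $R$ of resources,
and for each $r\in R$ a strictly increasing delay function $d_r$ with
non-negative integer values. A \emph{state} $s$ assigns a resource
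$s_i$ to each player $i$. The \emph{load} $\ell_r(s)$ is the number of
players on $r$, and player $i$ pays the \emph{cost}
$c_i(s)=d_{s_i}(\ell_{s_i}(s))$. A state is an NE if no player can
lower his cost by switching alone. The \emph{social network} is an
undirected graph $G=(N,E)$, and $\mathcal{N}(C)$ denotes the set of
players adjacent to some member of $C\subseteq N$.

\begin{definition}[Considerate Equilibrium~\cite{Hoefer11}]
  A \emph{weak considerate improving move} of $C\subseteq N$ leads from
  a state $s$ to a state $s'$ that agrees with $s$ outside $C$, such
  that $c_i(s')\le c_i(s)$ for all $i\in C\cup\mathcal{N}(C)$ and
  $c_i(s')<c_i(s)$ for some $i\in C$. A state is a \emph{CE} if no
  clique of $G$ has such a move from it.
\end{definition}

It helps to picture each resource $r$ as a row of $n$ \emph{seats} with
\emph{prices} $d_r(1)<\cdots<d_r(n)$. The row fills up in this order,
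and everybody on $r$ pays the price of its last occupied seat. Let $D$
be the $n$-th smallest of all $n|R|$ prices, counted with multiplicity.
A seat is \emph{cheap} if its price is below $D$, and \emph{critical}
if its price equals $D$. By the choice of $D$, there is an $h\ge 1$
such that there are exactly $n-h$ cheap seats and at least $h$ critical
ones. Each row begins with its cheap seats, and these are followed by
at most one critical seat.

In a given state, a resource is \emph{high} if its last occupied seat
is critical, and \emph{low} if its first free seat is critical.

\section{Existence}
\label{sec:exist}

We now prove the main theorem of~\cite{Hoefer11}, with an explicit
bound on the running time.

\begin{theorem}
  \label{thm:exist}
  Every RSG with strictly increasing delays has, for every social
  network $G$, a state that is both an NE and a CE. Such a state can be
  computed in polynomial time, with $O(n|R|+|E|)$ arithmetic
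  operations.
\end{theorem}

\begin{proof}
  Define the \emph{value} of a cost $c\in[0,D]$ by $v(c)=n-c/D$ for
  $c<D$, and $v(D)=0$. The function $v$ is strictly decreasing, and
  $n-1<v(c)\le n$ for $c<D$. Hence, a group paying less than $D$ has a
  higher total value than any smaller group: for integers
  $0\le y<x\le n$ and costs $c<D$ and $c'\le D$,
  \begin{equation}\label{eq:size}
    y\,v(c') \;\le\; (x-1)\,n \;\le\; x\,(n-1) \;<\; x\,v(c) \enspace .
  \end{equation}
  The \emph{weight} $w_r$ of a resource $r$ is the value of the price
  of its last cheap seat, or $0$ if it has none. This is the value that
  each player on $r$ loses when a critical seat on $r$ gets filled.

  We start with all seats free. At any time, a resource is \emph{open}
  if its first free seat is cheap, or if that seat is critical and
  fewer than $h$ critical seats are occupied. The process is as
  follows.
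  \begin{enumerate}
  \item For $i=1,\ldots,n$, place player $i$ on an open resource $r$
    that minimizes
    \[
      w_r\cdot(\text{number of neighbors of $i$ already on $r$})
      \enspace ,
    \]
    breaking ties arbitrarily.
  \item Output the resulting state $s$.
  \end{enumerate}
  Every player finds an open resource. This is clear while some cheap
  seat is free. Otherwise, $n-h$ of the fewer than $n$ players placed
  so far have cheap seats. Then fewer than $h$ critical seats are
  occupied, and any resource with a free critical seat is open.
  Computing $D$, $h$ and the weights takes $O(n|R|)$ operations by
  merging the rows up to the $n$-th price, and placing $i$ takes
  $O(|R|+\deg(i))$ operations.

  The process fills $n$ seats, all cheap or critical and at most $h$ of
  them critical. So it fills all $n-h$ cheap seats. Thus, in $s$
  \emph{every player pays at most $D$, and every free seat has price at
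  least $D$}. In particular, $s$ is an NE.

  To see that $s$ is a CE, fix a clique $C$ and let $x_r$ be the number
  of its members on resource $r$ in $s$.

  \begin{lemma}\label{lem:last}
    Let $r$ be high and $q$ be low in $s$. If $x_r\ge1$ and no player
    of $\mathcal{N}(C)\setminus C$ is on $q$, then
    $(x_r-1)\,w_r\le x_q\,w_q$.
  \end{lemma}

  \begin{proof}
    Let $i$ be the last member of $C$ placed on $r$, and consider the
    moment just before he was placed. The critical seat of $r$ was
    still to be filled, so fewer than $h$ critical seats were occupied.
    Since $q$ ends up low, its first free seat was cheap or critical.
    Hence $q$ was open. Player $i$ had at least $x_r-1$ neighbors on
    $r$, because $C$ is a clique, and at most $x_q$ neighbors on $q$,
    because all of those belong to $C$. As he was placed on $r$, the
    inequality follows.\qed
  \end{proof}

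  Suppose that $C$ has a weak considerate improving move from $s$ to
  $s'$. Its members pay at most $D$ in both states. Let $\Delta_r$ be
  the total value of the costs of the members on $r$ in $s'$, minus the
  same total in $s$. Since $v$ is strictly decreasing,
  $\sum_{r\in R}\Delta_r>0$. Let $R^+$ and $R^-$ be the sets of
  resources whose load rises and falls, respectively. Only members
  move, so every other resource keeps its delay and its number of
  members, and has $\Delta_r=0$. Thus some load changes, and
  $R^+\neq\emptyset$.

  Consider $q\in R^+$. In $s'$ it carries a member, who pays at most
  $D$. As the free seats in $s$ have price at least $D$, resource $q$
  is low in $s$ and its load rises by exactly one, which brings its
  delay to $D$. Therefore $\Delta_q=-x_qw_q$. No player of
  $\mathcal{N}(C)\setminus C$ is on $q$, since his cost would rise.
  Moreover, the total load is constant and each load in $R^+$ rises by
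  only one, so $|R^-|\le|R^+|$. Put
  $\lambda=\min_{q\in R^+}x_qw_q\ge0$.

  Now consider $r\in R^-$, which carries $y<x_r$ members in $s'$. We
  claim that $\Delta_r\le\lambda$. If $r$ is not high in $s$, then
  $\Delta_r<0$ by~\eqref{eq:size}. If $r$ is high, then the members on
  it have value $0$ in $s$, and $\Delta_r\le(x_r-1)\,w_r$. Indeed, this
  holds with equality for $y=x_r-1$, and it follows
  from~\eqref{eq:size} with $x=x_r-1$ for smaller $y$.
  Lemma~\ref{lem:last}, applied to a resource $q\in R^+$ that attains
  $\lambda$, proves the claim.

  Adding up, we obtain the contradiction
  \[
    0 \;<\; \sum_{r\in R}\Delta_r
      \;\le\; \lambda\,|R^-|-\lambda\,|R^+| \;\le\; 0 \enspace .
  \]
  Hence $s$ is a CE.\qed
\end{proof}

Note that the process works online. Given $n$ and the delays, it places
each player for good, knowing only his edges to earlier players. The
theorem also contains the existence of a partition equilibrium that is
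an NE~\cite{Anshelevich13}: take for $G$ the disjoint union of cliques
on the classes of the partition.

Finally, the process is not merely a faster way to reach a state at
which the local search of~\cite{Hoefer11} stops. Take two resources
with delay $d(x)=x$ and three players with edges $\{1,3\}$ and
$\{2,3\}$. Our process may put players $1$ and $3$ on one resource and
player $2$ on the other. Player $1$ then has one neighbor on his high
resource and none on the low one, so the local search would move him.
The state is nevertheless a CE. In particular, the clique $\{1,3\}$
cannot make this move, because player $2$ is a neighbor of player $3$.

\end{document}
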